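\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\bk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\Tilt}{\mathsf{Tilt}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\sVec}{\mathsf{sVec}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\ttL}{\mathtt{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
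\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Engel Lie algebras in the Verlinde category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an $n$-Engel Lie algebra in the Verlinde category $\Ver_p$ is nilpotent whenever $p>8n^2$, while non-nilpotent examples exist for $p=n+2$. The same bound holds in every Frobenius exact symmetric tensor category of moderate growth. This gives a polynomial form of Zelmanov's global nilpotency theorem for the varieties of ordinary Lie algebras that come from such categories. For arbitrary varieties the question remains open. The proof uses the action of the semisimplification of $\fsl_2$ on every object of $\Ver_p$, which reduces the problem to the trace of a banded polynomial matrix.
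\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The identity $(\ad x)^n=0$ has been central to the theory of Lie algebras since the work on the restricted Burnside problem. Kostrikin \cite{Ko} showed that an $n$-Engel Lie algebra of characteristic $0$ or $p>n$ is locally nilpotent. Zelmanov \cite{Ze} proved that in characteristic $0$ it is nilpotent, and hence that the same holds when $p$ is large enough in terms of $n$; see also \cite{VL2}.

The characteristic does matter. Razmyslov \cite{Ra} constructed non-solvable $(p-2)$-Engel Lie algebras for all $p\ge5$. For $n\le5$ the condition $p>n+2$ is enough for nilpotency \cite{Tr,VL1}. In general it is an open problem to say how large $p$ has to be, and we know of no bound that is polynomial in $n$. One cannot obtain such a bound by taking $p$ larger than the nilpotency class, because the class grows at least exponentially with $n$ \cite{AR}.

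\medbreak
Symmetric tensor categories are a natural place to look for counterexamples. A Lie algebra $\fg$ in such a category determines a variety of ordinary Lie algebras, just as a Lie superalgebra does through its Grassmann envelope. For finite-dimensional superalgebras and $p>n$, the classical theorem of Engel rules out non-nilpotent examples. The Verlinde category $\Ver_p$, which is the semisimplification of $\Rep(\alpha_p)$, behaves differently. The semisimplification $\fs$ of $\fsl_2$ is a simple $(p-2)$-Engel Lie algebra, and it yields Razmyslov's theorem in a few lines (Example \ref{ex:razmyslov}).

Many more Lie algebras in $\Ver_p$ are now available. Following Kannan \cite{Ka}, Angiono, Plavnik and Sanmarco \cite{APS} semisimplified contragredient Lie algebras along a Chevalley generator. They described the result through its copy of $\fs$ and the part of the weight decomposition that survives. Further simple examples appear in \cite{Ne}, and general structure theory, including a form of Engel's theorem, is developed in \cite{ACEOPS}. No classification of the simple Lie algebras in $\Ver_p$ is known. So it is not clear a priori that none of them is $n$-Engel with $n$ as small as, say, $\log p$.

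\medbreak
We show that this does not happen. Our main result, Theorem \ref{thm:main}, says that \emph{for $p>8n^2$ every $n$-Engel Lie algebra in $\Ver_p$ is nilpotent}. More generally, a Lie algebra acts nilpotently on any module on which $x^n=0$ holds identically. By \cite{CEO}, the result extends to all Frobenius exact symmetric tensor categories of moderate growth. As far as we know, the only earlier bound in this setting is the one inherited from Zelmanov's theorem.

This falls short of the problem for ordinary Lie algebras in two ways. We do not prove that every non-nilpotent Engel variety contains a non-nilpotent one of categorical origin. We also reach the sharp bound $p>n+2$ only for Lie algebras with non-degenerate Killing form (Proposition \ref{prop:killing}).

Like \cite{APS}, we use semisimplification, though in the opposite direction. The Lie algebra $\fs$ acts by derivations on every Lie algebra in $\Ver_p$, whether or not it occurs inside it. We lift to $\SL_2$-modules and use the weights of the Cartan element of $\fsl_2$. An argument modelled on Chevalley's restriction theorem shows that traces are detected by elements of weight zero. Their lifts are nilpotent only modulo negligible morphisms, and the main work is to prove that their traces vanish all the same.

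\medbreak
The paper is arranged as follows. In \S\ref{sec:prelim} we set up Engel conditions in tensor categories and recall the semisimplification of tilting modules. In \S\ref{sec:cov} we study covariants of $\fsl_2$ and prove the vanishing of traces. The main theorem is proved in \S\ref{sec:main}, which ends with examples.

\section{Engel conditions and the Verlinde category}\label{sec:prelim}

\subsection{Conventions}
The field $\bk$ is algebraically closed of characteristic $p\ge5$, and $2\le n<p$. Objects of a symmetric tensor category $\cC$ have finite length unless they are called ind-objects. A Lie algebra in $\cC$ is an operadic Lie algebra in the sense of \cite{Et}. We write $\End(V)=V\ot V^*$ for the internal endomorphism algebra. A $\fg$-module is an object $V$ with a Lie homomorphism $\fg\to\End(V)$.

\subsection{Points and identities}
For a commutative ind-algebra $R$ in $\cC$, put $X(R)=\Hom(\one,X\ot R)$. Then $\fg(R)$ is an ordinary Lie algebra, and $\End(V)(R)$ is an ordinary associative algebra with a trace. A morphism $X_1\ot\dots\ot X_m\to Y$ is zero if and only if it vanishes on all points, as one sees by taking $R=\bigotimes_i S(X_i^*)$. We may therefore compute with points as with ordinary elements.

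For a $\fg$-module $V$, let $\sigma_m\colon\fg^{\ot m}\to\End(V)$ be the sum of the products in all $m!$ orders.

\begin{definition}
The module $V$ is \emph{$n$-nil} if $\sigma_n=0$. Equivalently, $x^n=0$ on $V$ for all points $x$ of $\fg$. The Lie algebra $\fg$ is \emph{$n$-Engel} if its adjoint module is $n$-nil. We say that $\fg$ \emph{acts nilpotently} on $V$ if the product $\fg^{\ot N}\to\End(V)$ is zero for some $N$.
\end{definition}

\begin{remark}\label{rem:variety}
Let $\operatorname{Var}(\fg)$ be the variety of ordinary Lie algebras generated by all the $\fg(R)$. Its multilinear identities are exactly those of $\fg$. In particular it is $n$-Engel, nilpotent or solvable if and only if $\fg$ is.
\end{remark}

\begin{lemma}\label{lem:span}
Let $V$ be $n$-nil, and let $A\subseteq\End(V)$ be the non-unital associative algebra generated by the image of $\fg$. Then $A=\sum_{m=1}^{n-1}\im\sigma_m$.
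\end{lemma}

\begin{proof}
Let $A_m$ be the sum of the images of the products of at most $m$ factors. Reordering a product changes it by shorter products, so $A_m=\im\sigma_m+A_{m-1}$ for $m<p$. Thus $A_n=A_{n-1}$, and therefore $A=A_{n-1}$.
\end{proof}

\subsection{Semisimplification of tilting modules}
Let $\Tilt$ be the category of tilting modules for $\SL_2$. Let $V_k$ be the module of binary forms of degree $k-1$ in the variables $\xi,\eta$. We use the following standard facts; see \cite[II.E]{Ja} and \cite{GM,Os}.

\begin{enumerate}[leftmargin=*,label=\rm(T\arabic*)]
\item\label{T1} The category $\Tilt$ contains $V_1,\dots,V_p$ and is closed under tensor products, duals and direct summands. The dimension of a $\Hom$-space in $\Tilt$ depends only on the characters, and is given by the same formula as in characteristic zero.
\item\label{T2} Restriction to the subgroup $\alpha_p$ generated by $e\in\fsl_2$, followed by semisimplification, is a full and essentially surjective symmetric monoidal functor $\sfS\colon\Tilt\to\Ver_p$. The simple objects of $\Ver_p$ are $\ttL_k=\sfS(V_k)$, $1\le k\le p-1$. The morphisms killed by $\sfS$ are called \emph{negligible}.
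\item\label{T3} Call a tilting module \emph{small} if its weights are at most $p-2$. A small module is a direct sum of modules $V_k$ with $k\le p-1$. Hence a negligible morphism between small modules is zero.
\item\label{T4} The $\ttL_k$ with $k$ odd span a tensor subcategory $\Ver_p^+$. Those with $k$ even span $\Ver_p^-$, and this is a $\mathbb Z/2$-grading of $\Ver_p$. The object $\ttL_{p-1}$ is invertible and generates $\sVec$. Moreover $\ttL_{p-k}\simeq\ttL_k\ot\ttL_{p-1}$ and $\ttL_2\ot\ttL_k\simeq\ttL_{k-1}\oplus\ttL_{k+1}$, where $\ttL_0=\ttL_p=0$.
\end{enumerate}

If $i<p$ and $X$ is tilting, then $S^iX$ is a direct summand of $X^{\ot i}$, so it is tilting. We identify homogeneous polynomial maps on $X$ of degree $i$ with linear maps on $S^iX$.

\begin{notation}
Put $\fs=\sfS(\fsl_2)\simeq\ttL_3$. In the notation of \cite{APS}, this is the Lie algebra $\sfS(\fsl_2,e)$. The action maps $\fsl_2\ot T\to T$ are natural in $T\in\Tilt$ and obey the Leibniz rule. Since $\sfS$ is full, they descend to a natural action $\fs\ot X\to X$ on all objects of $\Ver_p$, written $z\cdot x$, which again obeys the Leibniz rule. The action on $\ttL_{p-1}$ is zero, because $\ttL_3\ot\ttL_{p-1}\simeq\ttL_{p-3}$.
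\end{notation}

Thus $\fs$ acts by derivations on every Lie algebra $\fg$ in $\Ver_p$. On any $\fg$-module, the commutator of the operators $z\in\fs(R)$ and $x\in\fg(R)$ is the operator $z\cdot x\in\fg(R)$.

\section{Covariants and their traces}\label{sec:cov}

A \emph{covariant} is an $\SL_2$-equivariant polynomial map from $\fsl_2$ to a tilting module. A covariant of degree less than $p$ is \emph{negligible} if all its homogeneous components are negligible morphisms.

\begin{notation}
Let $h=\operatorname{diag}(1,-1)$ and $Q=-\det$, so $Q(h)=1$. Let $q\colon\fsl_2\to V_3$ be the isomorphism with $q(h)=\xi\eta$.

The letter $w$ denotes an even integer with $|w|\le p-1$. These integers represent each element of $\mathbb F_p$ exactly once. For odd $k\le p-2$, the weights of $V_k$ are the $w$ with $|w|<k$. We set
\[
v_{k,w}=\xi^{(k-1+w)/2}\eta^{(k-1-w)/2},\qquad \chi_k(u)=\prod_{|w|<k}(u-w)\in\bk[u],
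\]
with the convention that $v_{k,w}=0$ for $|w|>k$.
\end{notation}

\subsection{Two lemmas on covariants}
For odd $k,l\le p-2$ and $\delta=|k-l|/2$, there is a homogeneous covariant $\mu_{lk}\colon\fsl_2\to\Hom(V_k,V_l)$ of degree $\delta$, defined as follows. If $l\ge k$, then $\mu_{lk}(z)$ is multiplication by $q(z)^\delta$. If $l<k$, identify $\fsl_2$ equivariantly with the second order differential operators with constant coefficients, so that $h\mapsto-4\partial_\xi\partial_\eta$, and take the $\delta$-th power. Since $-4\partial_\xi\partial_\eta v_{k,w}=(w^2-(k-1)^2)v_{k-2,w}$, we get
\begin{equation}\label{eq:mu}
\mu_{lk}(h)v_{k,w}=\nu_{lk}(w)v_{l,w}\quad(|w|<k),\qquad
\nu_{lk}=\begin{cases}1,&l\ge k,\\ \chi_k/\chi_l,&l<k.\end{cases}
\end{equation}

\begin{lemma}\label{lem:poly}
Let $F\colon\fsl_2\to\Hom(V_k,V_l)$ be a covariant of degree at most $d<p$. There is a polynomial $f\in\nu_{lk}\bk[u]$ such that
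\[
F(h)v_{k,w}=f(w)v_{l,w}\quad(|w|<k),\qquad \deg f\le d+(k-l)/2,
\]
and $f=0$ if $|k-l|>2d$.
\end{lemma}

\begin{proof}
We may assume that $F$ is homogeneous of degree $i$. Consider the covariants
\[
Q(z)^{(i-\delta-m)/2}\,z^m\mu_{lk}(z),\qquad 0\le m<\min(k,l),\quad m\le i-\delta,\quad m\equiv i-\delta\pmod 2.
\]
At $z=h$ they act through the polynomials $u^m\nu_{lk}(u)$, which have the required properties. They are linearly independent, because $\nu_{lk}$ does not vanish at any of the $\min(k,l)$ common weights.

In characteristic zero, $S^i\fsl_2$ is the sum of the $V_{2j+1}$ with $j=i,i-2,\dots$, and $V_k\ot V_l$ is the sum of the $V_{2j+1}$ with $\delta\le j<\delta+\min(k,l)$. By \ref{T1}, the covariants above therefore form a basis.
\end{proof}

The second lemma says that only small constituents have a part of weight zero that is visible in low degree.

\begin{lemma}\label{lem:small}
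Let $4a+5\le p$ and let $l\le p-2$ be odd. Let $\varphi\colon S^a\fs\ot\ttL_l\to Y$ be a non-zero morphism in $\Ver_p$ such that $\varphi(z^a\ot z\cdot x)=0$ for all points $z$ and $x$. Then $l\le2a+1$.
\end{lemma}

\begin{proof}
Put $m=\min(l,p-l)$. After tensoring with $\ttL_{p-1}$ if necessary, we may replace $\ttL_l$ by $\ttL_m$. Consider
\[
\partial\colon S^{a+1}\fsl_2\ot V_m\to S^a\fsl_2\ot V_m,\qquad z^{a+1}\ot v\mapsto z^a\ot z\cdot v.
\]
Both modules are small, since $m\le(p-1)/2$. If $\partial$ were surjective it would split, and $\varphi\circ\sfS(\partial)=0$ would give $\varphi=0$. So the dual of $\partial$ has a kernel. That is, there is a non-zero homogeneous polynomial map $f\colon\fsl_2\to V_m^*\simeq V_m$ of degree $a$ with $z\cdot f(z)=0$.

If $m$ is even, a generic $z$ acts invertibly on $V_m$, which is impossible. So $m=l=2j+1$. For generic $z$ the kernel of $z$ is spanned by $q(z)^j$, so $f=\psi q^j$ for a rational function $\psi$. As $q^j$ vanishes at no point other than the origin, $\psi$ is a polynomial. Hence $j\le a$.
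\end{proof}

\subsection{Covariants with a negligible power}
We come to the main step.

\begin{proposition}\label{prop:trace}
Assume that $p>8n^2$. Let $T=\bigoplus_k V_k\ot M_k$, where $k\le p-2$ is odd and the $M_k$ are finite-dimensional vector spaces. Let $F\colon\fsl_2\to\End(T)$ be a covariant of degree at most $n$ such that $F^n$ is negligible. Then
\[
\tr\bigl(h^aF(h)^b\bigr)=0\qquad\text{for }0\le a\le n,\ 1\le b\le n.
\]
\end{proposition}

\begin{proof}
Put $E=n^2$, so $p\ge8E+1$. Put $M=\bigoplus_kM_k$, and let $M_{\le c}$ and $M_{>c}$ denote the partial sums.

Lemma \ref{lem:poly} gives a matrix $\Phi\in\End(M)[u]$ with blocks $\Phi_{lk}\colon M_k\to M_l$. These blocks are divisible by $\nu_{lk}$, have degree at most $n+(k-l)/2$, and vanish for $|k-l|>2n$. The divisibility says that $D\Phi D^{-1}$ is polynomial, where $D=\operatorname{diag}(\chi_k)$. It follows that $\Psi=\Phi^n$ satisfies
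\begin{equation}\label{eq:Psi}
\nu_{lk}\mid\Psi_{lk},\qquad \deg\Psi_{lk}\le E+(k-l)/2,\qquad \Psi_{lk}=0\ \text{ for }|k-l|>2E.
\end{equation}
It also follows that the subspace $U_w=M_{>|w|}$ is stable under $\Phi(w)$. This subspace is the weight space $T_w$, and $F(h)$ acts on it by $\Phi(w)$.

We first translate the hypothesis on $F^n$ into properties of $\Psi$.

\begin{claim}\label{cl:low}
Suppose that $\min(k,l)\le p-1-2E$. Then $\Psi_{lk}(w)=0$ for $|w|<\min(k,l)$. If moreover $\min(k,l)>2E$, then $\Psi_{lk}=0$.
\end{claim}

The homogeneous components of a matrix entry of $(F^n)_{lk}$ are negligible morphisms $S^i\fsl_2\ot V_{\min(k,l)}\to V_{\max(k,l)}$ with $i\le E$; here we dualize if $l<k$. Both modules are small, so these morphisms vanish by \ref{T3}. This proves the first assertion. The second follows because $\deg\Psi_{lk}\le2E$.

\begin{claim}\label{cl:high}
Suppose that $\min(k,l)\ge p-2E$. Then $\Psi_{lk}(w)=0$ for $|w|>\max(k,l)$.
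\end{claim}

Write $k'=\max(k,l)$, $k''=\min(k,l)$ and $\delta=(k'-k'')/2$. Let $\psi$ be a matrix entry of $\Psi_{lk}$, and let $G\colon\fsl_2\to\Hom(V_k,V_l)$ be the corresponding entry of $F^n$. For $0\le m<p-k'$ we have $m+\delta<2E$. The invariant polynomial $\tr(z^m\mu_{kl}(z)G(z))$ is therefore negligible of degree less than $3E$. Since $6E\le p-2$, it is zero by \ref{T3}. Evaluating at $h$ gives
\[
\sum_{|w|<k''}w^m\nu_{kl}(w)\psi(w)=0.
\]
The polynomial $u^m\nu_{kl}\psi$ has degree at most $E+\delta+m<p-1$, so its sum over all of $\mathbb F_p$ is zero. It is divisible by $\chi_{k'}/\chi_{k''}$, so it vanishes for $k''<|w|<k'$. Hence
\[
\sum_{|w|>k'}w^m\nu_{kl}(w)\psi(w)=0\qquad(0\le m<p-k').
\]
This sum has exactly $p-k'$ terms, and $\nu_{kl}(w)\neq0$ in each of them. The claim follows from the Vandermonde determinant.

\medbreak
So $\Psi$ is supported in two corners, $k,l\le4E$ and $k,l\ge p-2E$. We separate them by an invariant submodule. Let $\cW$ be the intersection of $M[u]$ with the $\bk(u)$-span of the subspaces $\Phi^iM_{\le4E}$, $0\le i<n$. By Claim \ref{cl:low} and \eqref{eq:Psi}, $\Psi$ preserves $M_{\le4E}[u]$. Hence $\cW$ is stable under $\Phi$. It is a direct summand of the $\bk[u]$-module $M[u]$, and its fibre at $u=w$ satisfies
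\[
M_{\le4E}\subseteq\cW_w\subseteq M_{\le6E}.
\]

\begin{claim}\label{cl:nil}
For every $w$, the operator $\Psi(w)$ is zero on $U_w\cap\cW_w$ and on $M/(U_w+\cW_w)$.
\end{claim}

On the first space, only the blocks $\Psi_{lk}(w)$ with $|w|<k\le6E$ and $l>|w|$ occur. They vanish by Claim \ref{cl:low}, since $6E\le p-1-2E$.

For the second space it is enough to show that $\Psi_{lk}(w)=0$ whenever $4E<l<|w|$. If $k>|w|$, this holds because $U_w$ is stable. Let $k<|w|$. If $k\le2E$, it holds by \eqref{eq:Psi}. If $k>2E$, it holds by Claim \ref{cl:low} or Claim \ref{cl:high}, according to the size of $\min(k,l)$. This proves Claim \ref{cl:nil}.

\medbreak
Let $\gamma\in\bk[u]$ be the trace of $\Phi^b$ on the free module $M[u]/\cW$. By Claim \ref{cl:nil}, $\Phi(w)^b$ has trace zero on $U_w\cap\cW_w$ and on $M/(U_w+\cW_w)$. Since $U_w/(U_w\cap\cW_w)\simeq(U_w+\cW_w)/\cW_w$, we obtain
\[
\tr\bigl(\Phi(w)^b|_{U_w}\bigr)=\gamma(w)\qquad\text{for every }w.
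\]

The matrix $\Phi$ is conjugate over $\bk(u)$ to the matrix with blocks $u^{(l-k)/2}\Phi_{lk}$, whose entries have degree at most $n$. So the eigenvalues of $\Phi$ have a pole of order at most $n$ at $u=\infty$. As $\gamma$ is a sum of $b$-th powers of some of these eigenvalues, $\deg\gamma\le bn\le E$. Finally,
\[
\tr\bigl(h^aF(h)^b\bigr)=\sum_{w\in\mathbb F_p}w^a\gamma(w)=0,
\]
because $a+\deg\gamma<p-1$.
\end{proof}

\section{Nil modules in the Verlinde category}\label{sec:main}

For a Lie algebra $\fg$ in $\Ver_p$, write $\fg=\fg_+\oplus\fg_-$ with $\fg_\pm\in\Ver_p^\pm$. Then $\fg_+$ is a subalgebra, and $[\fg_-,\fg_-]\subseteq\fg_+$.

\subsection{Reduction to traces}
The first step is the usual proof of Engel's theorem for superalgebras.

\begin{lemma}\label{lem:odd}
Let $V$ be an $n$-nil $\fg$-module. If $\fg_+$ acts nilpotently on $V$, then so does $\fg$.
\end{lemma}

\begin{proof}
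We may assume that $\fg\subseteq\End(V)$. Let $\fm\supseteq\fg_+$ be maximal among the subalgebras that act nilpotently on $V$, and suppose that $\fm\ne\fg$. The subalgebra $\fm$ acts nilpotently on $\End(V)$, hence on $\fg/\fm$. So there is a non-zero subobject $X\subseteq\fg_-$ with $X\cap\fm=0$ and $[\fm,X]\subseteq\fm$.

Since $[X,X]\subseteq\fg_+\subseteq\fm$, the object $\fm\oplus X$ is a subalgebra in which $\fm$ is an ideal. On each quotient $\fm^iV/\fm^{i+1}V$ the operators from $X$ commute, so a product of $n$ of them equals $\sigma_n/n!=0$. Thus $\fm\oplus X$ acts nilpotently, a contradiction.
\end{proof}

For the second step we use a theorem from \cite{CST}; see also \cite{KZ}. \emph{An algebra in a finite tensor category with no non-zero nilpotent ideal is exact. In particular, in a fusion category its category of modules is semisimple.} The argument with Dynkin diagrams below is the familiar one for module categories of $\fsl_2$ type \cite{Os03}.

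\begin{lemma}\label{lem:exists}
Let $\fg\in\Ver_p^+$, and suppose that $\fg$ does not act nilpotently on some $n$-nil module. Then there are an $n$-nil module $W\in\Ver_p^+$ and an integer $1\le k<n$ such that $\tr_W(x^k)$ is not identically zero on the points of $\fg$.
\end{lemma}

\begin{proof}
Let $A\in\Ver_p^+$ be the algebra of Lemma \ref{lem:span} for the given module. Let $B$ be the quotient of the unital algebra $\one\oplus A$ by its largest nilpotent ideal. The category of $B$-modules in $\Ver_p$ is semisimple, and every $B$-module is an $n$-nil $\fg$-module. As $A$ is not nilpotent, it acts non-trivially on some simple $B$-module.

Form the graph on the simple $B$-modules with $\dim\Hom_B(U\ot\ttL_2,U')$ edges between $U$ and $U'$. Let $\Gamma$ be the connected component of that module. Then $A$ acts non-trivially on every vertex of $\Gamma$.

Each simple $B$-module lies in $\Ver_p^+$ or in $\Ver_p^-$, so $\Gamma$ is bipartite. The Frobenius--Perron dimensions of the vertices form a positive eigenvector with eigenvalue $2\cos(\pi/p)$. Hence $\Gamma$ is a simply laced Dynkin diagram with Coxeter number $p$ \cite[\S1.4]{GHJ}. Since $p$ is odd, $\Gamma$ has type $A_{p-1}$.

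Let $W$ be the end vertex that lies in $\Ver_p^+$. By \ref{T4}, the modules $W\ot\ttL_l$, $1\le l\le p-1$, are the distinct vertices of $\Gamma$. Choose $m$ with $\ttL_m\subseteq W$. Then $\Hom_B(B,W\ot\ttL_m)=\Hom(\one,W\ot\ttL_m)\ne0$, so $W\ot\ttL_m\simeq B\varepsilon$ for an idempotent $\varepsilon\in\Hom(\one,B)$. The space
\[
\Hom(\ttL_l,\varepsilon W)=\Hom_B(B\varepsilon,W\ot\ttL_l)
\]
has dimension $1$ for $l=m$ and $0$ otherwise. So $\varepsilon W\simeq\ttL_m$, and $\tr_W(\varepsilon)=m\ne0$.

The idempotent $\varepsilon$ acts as zero on the simple module $\one=(\one\oplus A)/A$, which is not a vertex of $\Gamma$. It therefore lies in the image of $A$. Thus $\tr_W$ is non-zero on $A$, and Lemma \ref{lem:span} finishes the proof.
\end{proof}

\subsection{Restriction to weight zero}

\begin{proposition}\label{prop:vanish}
Assume that $p>8n^2$. Let $\fg\in\Ver_p^+$, and let $W\in\Ver_p^+$ be an $n$-nil $\fg$-module. Then $\tr_W(x^k)=0$ for all points $x$ of $\fg$ and all $1\le k<n$.
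\end{proposition}

\begin{proof}
Suppose that this fails for some $k$. For points $z$ of $\fs$ and $y$ of $\fg$, write
\[
\tr_W\bigl((z+y)^k\bigr)=\sum_{c=0}^k\tau_c(z;y),
\]
where $\tau_c$ has degree $c$ in $y$. By assumption $\tau_k\neq0$. Let $b\ge1$ be the least positive index with $\tau_b\ne0$, and put $a=k-b$. Denote by $\tau(z;y_1,\dots,y_b)$ the coefficient of $\lambda_1\cdots\lambda_b$ in $\tau_b(z;\sum_i\lambda_iy_i)$. It is non-zero and symmetric in the $y_i$.

Let $x$ be another point of $\fg$. The derivative of $\tr_W((z+y)^k)$ in the direction $[x,z+y]=-z\cdot x+[x,y]$ is zero, because the trace of a commutator is zero. Consider the part of this identity of degree $b-1$ in $y$. The term $[x,y]$ contributes only if $b\ge2$, and then only through $\tau_{b-1}=0$. Polarizing what remains, we obtain
\begin{equation}\label{eq:coinv}
\tau(z;z\cdot x,y_2,\dots,y_b)=0.
\end{equation}

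Choose simple subobjects $\ttL_{l_1},\dots,\ttL_{l_b}$ of $\fg$ such that $\tau$ is non-zero on $S^a\fs\ot\ttL_{l_1}\ot\dots\ot\ttL_{l_b}$. The $l_i$ are odd. Apply Lemma \ref{lem:small} in each variable, with $Y$ the dual of the product of the other $\ttL_{l_{i'}}$. It gives $l_i=2j_i+1$ with $j_i\le a$.

Now we lift. Write $W=\sfS(T)$ with $T$ as in Proposition \ref{prop:trace}. Choose morphisms $\varphi_i\colon V_{l_i}\to\End(T)$ lifting the maps $\ttL_{l_i}\to\fg\to\End(W)$. Let $\widetilde\tau(z;v_1,\dots,v_b)$ be the coefficient of $\lambda_1\cdots\lambda_b$ in
\[
\tr_T\Bigl(\bigl(z+\textstyle\sum_i\lambda_i\varphi_i(v_i)\bigr)^k\Bigr),\qquad z\in\fsl_2,\ v_i\in V_{l_i}.
\]
This invariant form lifts the restriction of $\tau$, so it is non-zero.

By \eqref{eq:coinv}, the forms $\widetilde\tau(z;v_1,\dots,z\cdot v_i,\dots,v_b)$ are negligible. They are defined on $S^{a+1}\fsl_2\ot V_{l_1}\ot\dots\ot V_{l_b}$, whose weights are at most $2(a+1)+2ab\le p-2$. By \ref{T3} they are zero.

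The conjugates of the multiples of $h$ are dense in $\fsl_2$, so $\widetilde\tau(h;\,\cdot\,)\ne0$. By the previous paragraph, this form vanishes as soon as one of its arguments has non-zero weight. Hence
\begin{equation}\label{eq:nonzero}
\widetilde\tau\bigl(h;q(h)^{j_1},\dots,q(h)^{j_b}\bigr)\ne0.
\end{equation}

For $\lambda\in\bk^b$, consider the covariant
\[
F_\lambda(z)=\sum_i\lambda_i\varphi_i\bigl(q(z)^{j_i}\bigr),
\]
of degree at most $a<n$. The operator $F_\lambda(h)$ commutes with $h$. So the left side of \eqref{eq:nonzero} is the coefficient of $\lambda_1\cdots\lambda_b$ in $\binom kb\tr(h^aF_\lambda(h)^b)$, and this trace is non-zero for some $\lambda$.

On the other hand, the symmetrized product of any $n$ of the maps $\varphi_i$ lifts a restriction of $\sigma_n=0$, so it is negligible. The homogeneous components of $F_\lambda^n$ are sums of composites involving such products. Hence $F_\lambda^n$ is negligible, which contradicts Proposition \ref{prop:trace}.
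\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $p>8n^2$, and let $\fg$ be a Lie algebra in $\Ver_p$.
\begin{enumerate}[leftmargin=*,label=\rm(\roman*)]
\item The Lie algebra $\fg$ acts nilpotently on every $n$-nil module.
\item If $\fg$ is $n$-Engel, then it is nilpotent.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:exists} and Proposition \ref{prop:vanish}, $\fg_+$ acts nilpotently on every $n$-nil module. Lemma \ref{lem:odd} then gives (i). Part (ii) is the case of the adjoint module.
\end{proof}

\begin{corollary}\label{cor:main}
Let $p>8n^2$. Let $\fg$ be a Lie algebra in a Frobenius exact symmetric tensor category of moderate growth over $\bk$, for instance a semisimple one of moderate growth. If the variety $\operatorname{Var}(\fg)$ satisfies the $n$-Engel identity, then $\fg$ and $\operatorname{Var}(\fg)$ are nilpotent.
\end{corollary}

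\begin{proof}
By \cite[Theorem 1.1]{CEO}, such a category has an exact faithful symmetric monoidal functor to $\Ver_p$. Apply Theorem \ref{thm:main} to the image of $\fg$, and use Remark \ref{rem:variety}.
\end{proof}

We finish by examining how far the bound is from being sharp. The first example reproves Razmyslov's theorem \cite{Ra}.

\begin{example}\label{ex:razmyslov}
The module $S^i\fsl_2$ has Weyl factors of highest weights $2i,2i-4,\dots$. Under $\sfS$, the factors of highest weights $m$ and $2p-2-m$ cancel, and the factor of highest weight $p-1$ disappears. Therefore
\[
S^{p-4}\fs\simeq\ttL_3,\qquad S^{p-3}\fs\simeq\one,\qquad S^{p-2}\fs=0.
\]
So $\fs$ is $(p-2)$-Engel. It is perfect, because the bracket $\Lambda^2\fsl_2\to\fsl_2$ is an isomorphism. Thus $\operatorname{Var}(\fs)$ is a non-solvable $(p-2)$-Engel variety.

The invariants of degree $p-3$ are spanned by $Q^{(p-3)/2}$, which is therefore not negligible. Since $\tr((\ad z)^{p-3})=2^{p-2}Q(z)^{(p-3)/2}$, the Lie algebra $\fs$ is not $(p-3)$-Engel.
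\end{example}

\begin{proposition}\label{prop:killing}
Let $\fg\ne0$ be an $n$-Engel Lie algebra in $\Ver_p$ with non-degenerate Killing form. Then $p\le n+2$.
\end{proposition}

\begin{proof}
The trace form of $\fs\ltimes\fg$ on the module $\fg$ is invariant, and it is non-degenerate on the ideal $\fg$. So $\fs\ltimes\fg=\fg\oplus\fg^\perp$ is a direct sum of ideals. The projection gives a homomorphism $\iota\colon\fs\to\fg$ with $[\iota(z),x]=z\cdot x$. If $\iota\neq0$, then $\fs$ is a subalgebra of $\fg$, and $n\ge p-2$ by Example \ref{ex:razmyslov}.

Suppose that $\iota=0$, so that $\fs$ acts trivially on $\fg$. On $\ttL_m$ we have $\tr(z^2)=\frac13m(m^2-1)Q(z)$, which is non-zero for $2\le m\le p-2$. Hence $\fg$ lies in $\sVec$. By the classical theorem of Engel and Lemma \ref{lem:odd}, $\fg$ is nilpotent. Its Killing form is then zero, a contradiction.
\end{proof}

\begin{example}\label{ex:41}
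In Theorem \ref{thm:main}(i) the hypothesis cannot be weakened to $p>n+2$. For $2\le m\le p-2$, the space $\Hom(S^{p-4}\fs,\End(\ttL_m))$ is one-dimensional. It is spanned by $Q(z)^{(p-5)/2}z$, since multiplying this by $z$ and taking the trace gives a non-zero multiple of $Q^{(p-3)/2}$. So $z^{p-4}=c\,Q(z)^{(p-5)/2}z$ on $\ttL_m$, and $c=0$ exactly when $\tr(h^{p-3})=0$ on $V_m$.

For $m=9$ this trace is
\[
2\bigl(2^{-2}+4^{-2}+6^{-2}+8^{-2}\bigr)=\tfrac{205}{288},
\]
which vanishes for $p=41$. Thus in characteristic $41$ the perfect Lie algebra $\fs$ acts non-trivially on the $37$-nil module $\ttL_9$.
\end{example}

\begin{remark}
The proof of Proposition \ref{prop:killing} shows that a $(p-3)$-Engel Lie algebra in $\Ver_p$ cannot contain $\fs$. We do not know whether a non-nilpotent one exists. By Theorem \ref{thm:main}, its Engel degree would have to be at least $\sqrt{p/8}$.
\end{remark}

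\end{document}
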